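# One-body correlations and momentum distributions of one-dimensional Bose gases in time-dependent traps at finite interaction and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-$N$ asymptotics of the one-body density matrix of a Lieb-Liniger gas that is prepared at low temperature in a smooth trap and then evolves in an arbitrary smooth, time-dependent potential. The formula applies at any repulsion strength, including after the local Fermi sea has split, and reduces at $t=0$ to the equilibrium result of Takács et al. Its input is a Green's function on the moving Fermi contour. We obtain this function from an integral equation with a bounded kernel, which we solve in closed form for a trap release. We then give explicit expressions for the time-dependent coherence length and for momentum peaks whose height grows as $N^{4/3-1/(3K)}$, where $K$ is the local Luttinger parameter. The derivation is carried out within quantum generalized hydrodynamics.

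## I. Introduction

Much of what is known experimentally about one-dimensional (1D) Bose gases far from equilibrium comes from momentum measurements. Examples are the quantum Newton's cradle [1], dynamical fermionization [2], and trap quenches [3]. The measured quantity is

$$
f(p,t)=\int dx\,dy\;e^{ip(x-y)}g_1(x,y,t),\qquad g_1(x,y,t)=\langle\hat\Psi^\dagger(x)\hat\Psi(y)\rangle_t, \tag{1}
$$

where $g_1$ is the one-body density matrix (OBDM). We set $\hbar=m=k_B=1$.

In equilibrium, Takács, Zhang, Calabrese, Dubail, Rigol, and Scopa [4] showed how to compute $g_1$ in a trap at any interaction strength and low temperature. They joined the inhomogeneous Luttinger liquid [5] to a short-distance expansion. They left the evolution after a trap quench as an open problem.

Several parts of that problem have been solved. Generalized hydrodynamics (GHD) [6] describes the motion of the local Fermi seas [7]. Ruggiero, Calabrese, Doyon, and Dubail quantized its sound waves and computed density correlations at zero temperature [8]. Scopa, Ruggiero, Calabrese, and Dubail obtained the time-dependent OBDM of hard-core bosons at zero temperature [9]. Li, Ruggiero, and Scopa recently added temperature, for the density correlations of hard-core bosons [10]. Scaling solutions give $f(p,t)$ in harmonic traps in limiting regimes [11]. Homogeneous split seas were treated at finite interaction in Refs. [12,13]. To our knowledge, there is no expression for the OBDM in a general time-dependent trap at finite interaction, even at zero temperature.

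The hard-core calculation relies on the fluctuations being frozen on the moving Fermi contour. At finite interaction they mix, and the scaling dimension of $\hat\Psi$ depends on position and time. Here we account for both effects. The main result is Eq. (19), which contains the long-distance formulas of Refs. [4] and [9] as special cases. We work at the same level of description as those papers. The two hydrodynamic hypotheses are stated in Sec. III and are not derived from the Schrödinger equation. No numerical results are reported.

Section II collects the properties of the homogeneous gas that we need. Section III derives the OBDM in terms of a Green's function, and Sec. IV determines that function. Section V gives the consequences for the coherence length and the momentum distribution. We conclude in Sec. VI.

## II. Lieb-Liniger model

We consider $N$ bosons with Hamiltonian [14]

$$
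\hat H(t)=\sum_j\Big[-\tfrac12\partial_{x_j}^2+V(x_j,t)\Big]+c\sum_{j<k}\delta(x_j-x_k),\qquad c>0. \tag{2}
$$

In this section $V$ is constant. A state of zero entropy fills a set of rapidities $\Omega=[\lambda_1,\lambda_2]\cup\dots\cup[\lambda_{2Q-1},\lambda_{2Q}]$. We write $\sigma_a=(-1)^a$ and $\sigma=\mathrm{diag}(\sigma_a)$. The dressing of a function $h$ is defined by

$$
h^{\rm dr}(\lambda)=h(\lambda)+\int_\Omega d\mu\,\mathcal K(\lambda-\mu)h^{\rm dr}(\mu),\qquad \mathcal K(\lambda)=\frac{c}{\pi(c^2+\lambda^2)} . \tag{3}
$$

Subscripts denote evaluation at the Fermi points $\lambda_a$. We introduce the symmetric resolvent $R$, the shift function $F$, and a $2Q\times2Q$ matrix $M$:

$$
R(\cdot,\mu)=[\mathcal K(\cdot-\mu)]^{\rm dr},\qquad F(\cdot,\mu)=\Big[\frac1\pi\arctan\frac{\cdot-\mu}{c}\Big]^{\rm dr},\qquad M_{ab}=\delta_{ab}-F_{ab}\sigma_b . \tag{4}
$$

With ${\rm id}(\lambda)=\lambda$, the velocities, momenta, and energies at the Fermi points are given by

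$$
v_a={\rm id}^{\rm dr}_a/1^{\rm dr}_a,\qquad (Mp)_a={\rm id}^{\rm dr}_a,\qquad (M\epsilon)_a=({\rm id}^2/2+V)^{\rm dr}_a . \tag{5}
$$

The density is $n=\sum_a\sigma_ap_a/2\pi$. On a ring of length $L$, the numbers $Lp_a/2\pi$ are the Bethe quantum numbers at the edges of the seas.

Under a variation of the Fermi points and of $V$,

$$
dM=\omega M,\qquad \omega_{ab}=\sigma_bR_{ab}\,(d\lambda_b-d\lambda_a), \tag{6}
$$

$$
(M\,dp)_a=1^{\rm dr}_a\,d\lambda_a,\qquad (M\,d\epsilon)_a=1^{\rm dr}_a\,(v_a\,d\lambda_a+dV). \tag{7}
$$

We also have the known relations [8,13]

$$
M^{\rm T}\sigma M=\sigma,\qquad \textstyle\sum_bM_{ab}=1^{\rm dr}_a . \tag{8}
$$

Equations (6)–(8) are derived in Appendix A.

### A. Long-distance asymptotics of the OBDM

The long-wavelength fluctuations $\delta p_a=\partial_x\hat\varphi_a$ satisfy [8]

$$
[\partial_x\hat\varphi_a(x),\hat\varphi_b(y)]=2\pi i\,\sigma_a\delta_{ab}\,\delta(x-y). \tag{9}
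$$

By Eq. (8), the fields $\hat\chi=M\hat\varphi$ obey the same algebra. By Eq. (7), $\partial\epsilon/\partial p=M^{-1}{\rm diag}(v_a)M$. The $\hat\chi_a$ are therefore independent chiral bosons with velocities $v_a$. Their symmetrized covariance in the state $\Omega$ is $-\delta_{ab}\ln|x-y|$.

Removing a boson changes the parity of the quantum numbers. It moves edge $a$ inward by $\eta_a\in\mathbb Z+\frac12$, with $\sum_a\eta_a=1$. The field then has the expansion [9,12]

$$
\hat\Psi(x)\simeq\sum_\eta B_\eta\,e^{iP_\eta x}:\!e^{i\sum_aq_a\hat\chi_a(x)}\!:,\qquad P_\eta=\sum_a\eta_ap_a , \tag{10}
$$

where $q\cdot\hat\chi=\eta\cdot\hat\varphi$. Using Eq. (8), the charges and the scaling dimension are

$$
q_a=\eta_a-\sigma_a\sum_bF_{ab}\eta_b,\qquad \Delta_\eta=\tfrac12\sum_aq_a^2 . \tag{11}
$$

Normal ordering means that each self-contraction is evaluated at a separation $\varepsilon\to0$, with $-\ln\varepsilon$ removed.

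The amplitudes are defined, as in Ref. [4], by the matrix element between the normalized Bethe states before and after the removal:

$$
B_\eta=\lim_{L\to\infty}(L/2\pi)^{\Delta_\eta}\,|\langle\Omega,\eta|\hat\Psi(0)|\Omega\rangle| . \tag{12}
$$

This matrix element has a determinant representation [15]. Equation (10) gives, for $r=x-y$,

$$
g^{\rm hom}_\infty(r)=\sum_\eta(-1)^{J_\eta}B_\eta^2\,\frac{e^{-iP_\eta r}}{|r|^{2\Delta_\eta}},\qquad J_\eta=\tfrac12\sum_a\sigma_a\eta_a^2\in\mathbb Z . \tag{13}
$$

For $Q=1$, the Luttinger parameter is $K=(1^{\rm dr}_a)^2$. The phase and density fields $\hat\theta,\hat\phi$ of Ref. [4] enter through

$$
\hat\varphi_a=\hat\theta-\sigma_a\hat\phi,\qquad \hat\chi_a=\sqrt K\,\hat\theta-\sigma_a\hat\phi/\sqrt K .
$$

The leading term is $\eta=(\frac12,\frac12)$. It has $q_a=1/(2\sqrt K)$, and $P_\eta$ equals the fluid velocity $u$. Its amplitude satisfies $B^2=B_0\,n^{1-1/(2K)}$, with $B_0$ given in Ref. [4].

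### B. Short-distance asymptotics of the OBDM

Let $j$ and $e$ be the momentum and energy densities of the state $\Omega$ at $V=0$. The Hellmann-Feynman theorem gives the kinetic energy density $e-c\,\partial_ce$ and the contact $2c^2\partial_ce$, with derivatives taken at fixed $p_a$. The expansion of Ref. [16] becomes

$$
{\rm Re}\,g^{\rm hom}(r)=n-(e-c\,\partial_ce)r^2+\frac{c^2\partial_ce}{6}|r|^3+O(r^4),\qquad {\rm Im}\,g^{\rm hom}(r)=-jr+O(r^3). \tag{14}
$$

For $Q=1$, $g^{\rm hom}$ is simply $e^{-iur}$ times the ground-state OBDM.

## III. Trapped 1D Bose gases out of equilibrium

We take $V(x,t)=U(x/\ell,t/\ell)$ and let $\ell\to\infty$ with $c$, $N/\ell$, $T\ell$, and $t/\ell$ fixed. Sudden changes of the potential are allowed. For $t<0$, the gas is in canonical equilibrium at temperature $T$ in a trap $V_0$ and occupies a single interval.

The initial Fermi points $\pm\lambda_F(x)$ trace a closed contour in the $(x,\lambda)$ plane. We label it by $s=\pm\int^x dz/v(z)\in[-\mathcal T,\mathcal T]$. The integral starts at the left edge, $v$ is the initial sound velocity, and $\mathcal T$ is the time that sound needs to cross the cloud. The points of the contour move according to [7]

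$$
\partial_tx(s,t)=v(s,t),\qquad \partial_t\lambda(s,t)=-\partial_xV . \tag{15}
$$

Here $v(s,t)$ is the velocity (5) in the local state $\Omega(x,t)$. We denote by $s_a(x,t)$ the labels of the $2Q$ Fermi points at $x$, so that $\sigma_a={\rm sgn}\,\partial_xs_a$. The number $Q$ changes at the *folds* of the contour, where two Fermi points merge.

Equation (15) reads $\partial_t\lambda_a+v_a\partial_x\lambda_a=-\partial_xV$. Together with Eq. (7), it gives $\partial_tp_a+\partial_x\epsilon_a=0$. Hence there is a phase $S$ on the moving contour such that

$$
\partial_xS_a=p_a,\qquad \partial_tS_a=-\epsilon_a . \tag{16}
$$

We make two hypotheses.

**(H1)** The fluctuations $\hat\varphi_a=\delta S_a$ obey the linearization of Eq. (16), as in Ref. [8]:

$$
(M\partial_t\hat\varphi)_a+v_a(M\partial_x\hat\varphi)_a=0 . \tag{17}
$$

At $t=0$ they are in the Gaussian thermal state of the inhomogeneous Luttinger liquid.

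**(H2)** The expansion (10) holds locally, with the coefficients of $\Omega(x,t)$ and with $p_ax$ replaced by $S_a(x,t)$.

At $t=0$ these are the assumptions of Ref. [4].

Near a fold at $x_f$, the two merging branches satisfy $S_a-S_{a+1}=O(|x-x_f|^{3/2})$. Their variations therefore agree at $x_f$. Since $\sigma_a=-\sigma_{a+1}$, their contributions to $F\sigma\hat\varphi$ cancel there. It follows that the $\hat\chi_a$ join into a single field $\hat\chi(s,t)$ on the contour.

Let $G_t(s,s')$ be the symmetrized covariance of this field. We show in Sec. IV that its singularity is the same at all times, so that

$$
G_t(s,s):=\lim_{s'\to s}\big[G_t(s,s')+\ln|s-s'|\big] \tag{18}
$$

is finite.

Consider one term of $\hat\Psi^\dagger(x)\hat\Psi(y)$. It places charges $w_j=-q_a(\eta)$ at the points $s_j=s_a(x,t)$, and charges $w_j=q_b(\eta')$ at the points $s_j=s_b(y,t)$. The main result is

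$$
\boxed{\;g_1(x,y,t)\simeq\sum_{\eta,\eta'}e^{i\gamma_{\eta\eta'}}\,\mathcal A_\eta^*(x,t)\,\mathcal A_{\eta'}(y,t)\,\exp\Big[-\frac12\sum_{j,k}w_jw_k\,G_t(s_j,s_k)\Big]\;} \tag{19}
$$

with

$$
\mathcal A_\eta(x,t)=B_\eta\prod_{a=1}^{2Q}e^{i\eta_aS_a}\,|\partial_xs_a|^{q_a^2/2}. \tag{20}
$$

It applies when $|x-y|$ is large compared with the microscopic lengths, and when $x$ and $y$ are away from the folds.

To derive Eq. (19), note that the linear evolution (17) keeps the state Gaussian. Wick's theorem then gives the exponential. The self-contractions are normal ordered in $x$, whereas Eq. (18) is regularized in $s$. The two are related by

$$
\lim_{\varepsilon\to0}\big[G_t(s_a(x),s_a(x+\varepsilon))+\ln\varepsilon\big]=G_t(s_a,s_a)-\ln|\partial_xs_a| .
$$

Multiplying by $-q_a^2/2$ and exponentiating produces the Jacobians in Eq. (20).

The constants $\gamma_{\eta\eta'}$ collect the phases from reordering the exponentials and from continuing the expansion across folds. If $\eta=\eta'$ and no fold lies between $x$ and $y$, comparison with Eq. (13) gives $e^{i\gamma}=(-1)^{J_\eta}$. We do not determine the remaining constants. They drop out of the leading term of $|g_1|$ whenever $Q=1$ at both points, whatever lies between them. They also do not enter Eqs. (31)–(37).

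### A. Single Fermi sea

If no fold lies between $x$ and $y$ and $Q=1$, the leading term is

$$
g_1\simeq e^{-i\int_y^xu\,dz}\;e^{-\frac12\langle[\hat\theta(x,t)-\hat\theta(y,t)]^2\rangle_{\rm reg}}\prod_{z=x,y}\sqrt{B_0}\;n^{\frac{2K-1}{4K}}\,|\partial_zs_1\,\partial_zs_2|^{\frac1{8K}}, \tag{21}
$$

where "reg" refers to Eq. (18). All parameters are evaluated at $(z,t)$.

At $t=0$ we have $u=0$ and $|\partial_zs_a|=1/v$. Equation (21) is then the general formula of Ref. [4], whose factor $\mathcal T^{-1/(4K)}$ comes from measuring $s$ in units of $\mathcal T$.

The equilibrium Green's functions computed in that work also provide our initial condition:

$$
G_0(s,s')=\sqrt{KK'}\,G_{\theta\theta}(x,x')+\frac{{\rm sgn}(ss')}{\sqrt{KK'}}\,G_{\phi\phi}(x,x'). \tag{22}
$$

The mixed symmetrized correlator vanishes by time reversal. The singular parts of $G_{\theta\theta}$ and $G_{\phi\phi}$ are $-\frac1{2K}\ln|x-x'|$ and $-\frac K2\ln|x-x'|$. (The subtraction printed for $G_{\theta\theta}$ in Ref. [4] has $K$ in place of $1/K$.) Thus $G_0$ equals $-\ln|s-s'|$ plus a continuous function on the contour.

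### B. Finite-temperature hard-core bosons

For $c\to\infty$ we have $M=1$ and $q=\eta$, and Eq. (17) says that $\hat\chi(s,t)$ does not depend on $t$. Up to a constant,

$$
G_t(s,s')=\sum_{m\ge1}\frac1m\cos\frac{\pi m(s-s')}{\mathcal T}\,\coth\frac{\pi m}{2T\mathcal T}.
$$

The exponential in Eq. (19) becomes

$$
\prod_{j<k}E(s_j-s_k)^{w_jw_k},\qquad E(s)=2\mathcal T\left|\frac{\vartheta_1\big(\frac{s}{2\mathcal T}\big|\frac{i}{2T\mathcal T}\big)}{\vartheta_1'\big(0\big|\frac{i}{2T\mathcal T}\big)}\right| , \tag{23}
$$

with $\vartheta_1$ as in Ref. [4]. At $T=0$, $E(s)=(2\mathcal T/\pi)|\sin(\pi s/2\mathcal T)|$, and we recover the terms of Eqs. (13)–(15) of Ref. [9].

## IV. Finite-temperature Green's functions out of equilibrium

### A. Arbitrary time-dependent trap

Let $D_a=\partial_t+v_a\partial_x$ be the derivative along the trajectory of Fermi point $a$. Equation (17) gives $D_a\hat\chi_a=[(D_aM)\hat\varphi]_a$. With Eq. (6), this is

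$$
D_a\hat\chi_a=\sum_{b\ne a}\sigma_bR_{ab}\,\hat\chi_b\;D_a(\lambda_b-\lambda_a). \tag{24}
$$

There is no diagonal term. Moreover, Eq. (15) gives $D_a(\lambda_b-\lambda_a)=(v_a-v_b)\partial_x\lambda_b$, so the force does not appear explicitly.

As a check, take the equilibrium background. Equations (6) and (8) give $d\ln\sqrt K=2R_{12}\,d\lambda_F$. Equation (24) then reads $(\partial_t+v\partial_x)\hat\chi_2=v(\partial_x\ln\sqrt K)\,\hat\chi_1$. The same equation follows from the Luttinger liquid equations of motion $\partial_t\hat\theta=(v/K)\partial_x\hat\phi$ and $\partial_t\hat\phi=vK\partial_x\hat\theta$.

The coefficients of Eq. (24) diverge at the folds, but a change of variable removes the divergence. Follow the point $s$, and let $s'$ be the label of branch $b$ at the same position. Then

$$
ds'=(v_a-v_b)\,\partial_xs_b\,dt,\qquad d(\lambda_b-\lambda_a)=\partial_{s'}\lambda\,ds',\qquad \sigma_b\,ds'={\rm sgn}(v_a-v_b)\,|ds'| .
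$$

Integrating Eq. (24) in time therefore gives

$$
\hat\chi(s,t)=\hat\chi(s,0)+\oint ds'\sum_{t'}{\rm sgn}[v(s,t')-v(s',t')]\;R\;\partial_{s'}\lambda(s',t')\,\hat\chi(s',t'). \tag{25}
$$

The sum runs over the times $0<t'\le t$ at which $s$ and $s'$ have the same position. The resolvent $R$ is evaluated at their two rapidities, in the local state where they meet. Thus one point of the contour acquires part of the fluctuation of another each time the two cross.

Appendix B shows that Eq. (25) has a unique solution of the form

$$
\hat\chi(s,t)=\hat\chi(s,0)+\oint ds'\,\mathcal P_t(s,s')\,\hat\chi(s',0), \tag{26}
$$

with a *bounded* kernel $\mathcal P_t$. Consequently,

$$
G_t=G_0+\mathcal P_tG_0+G_0\mathcal P_t^{\rm T}+\mathcal P_tG_0\mathcal P_t^{\rm T}. \tag{27}
$$

The logarithm is integrable, so the last three terms are finite and continuous at $s=s'$. This establishes Eq. (18).

The propagator depends only on the classical solution of Eq. (15). Temperature enters only through $G_0$. The additive constant in $G_{\theta\theta}$ cancels from Eq. (19), because a constant $\hat\varphi_a$ solves Eq. (17) and $\sum_a\eta_a=\sum_b\eta'_b$.

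### B. Release from the trap

Suppose that $V=0$ for $t>0$. Each contour point then keeps its rapidity $\lambda(s)$, and Eq. (25) can be solved for every $c$. The solution is

$$
\hat\chi(s,t)=\hat\zeta(s)+\int_{x(s',t)<x(s,t)}R_{\Omega(x(s,t),t)}\big(\lambda(s),\lambda(s')\big)\,\hat\zeta(s')\,d\lambda(s'), \tag{28}
$$

where the time-independent field $\hat\zeta$ is

$$
\hat\zeta(s)=\hat\chi(s,0)-\int_{x(s',0)<x(s,0)}R_{\Omega(x(s',0),0)}\big(\lambda(s),\lambda(s')\big)\,\hat\chi(s',0)\,d\lambda(s'). \tag{29}
$$

Here $d\lambda(s')=\lambda'(s')\,ds'$, and the subscript on $R$ is the state used in the dressing. These formulas are the zero-entropy counterpart of the height-field solution of classical linear response found by Hübner and Doyon [17].

To verify them, define for any $\lambda$

$$
Y(\lambda;x,t)=\Big[\int_{x(s',t)<x}\mathcal K\big(\cdot-\lambda(s')\big)\,\hat\zeta(s')\,d\lambda(s')\Big]^{\rm dr}(\lambda).
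$$

Equation (28) states that $\hat\chi_a=\hat\zeta(s_a)+Y(\lambda_a)$.

When $x$ or $t$ varies, the integral in brackets changes only through its endpoints. The change is $\sum_b\sigma_b\mathcal K(\cdot-\lambda_b)\hat\zeta(s_b)\,d\lambda_b$. The change of the dressing is given by Eq. (A1). Adding the two, at fixed $\lambda$,

$$
dY(\lambda)=\sum_b\sigma_bR(\lambda,\lambda_b)\big[\hat\zeta(s_b)+Y(\lambda_b)\big]\,d\lambda_b=\sum_b\sigma_bR(\lambda,\lambda_b)\,\hat\chi_b\,d\lambda_b . \tag{30}
$$

Along the trajectory of Fermi point $a$, both $\lambda_a$ and $\hat\zeta(s_a)$ are constant. Setting $\lambda=\lambda_a$ in Eq. (30) therefore gives Eq. (24).

It remains to match the initial condition. At $t=0$, integrate Eq. (30) in $x$ from the left edge, where $Y=0$. This expresses $Y$ in terms of $\hat\chi(\cdot,0)$ and gives Eq. (29).

Given the classical solution and the equilibrium functions of Ref. [4], the OBDM during the whole expansion is thus reduced to explicit integrals.

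## V. Finite-temperature OBDM and momentum distribution

To cover all distances, we add the short-distance part of the local homogeneous state:

$$
g_1\simeq g_1^{\rm long}(x,y,t)+g^{\rm hom}(x-y)-g^{\rm hom}_\infty(x-y).
$$

Here $g_1^{\rm long}$ is Eq. (19). The last two terms are evaluated at the midpoint, and the same values of $\eta$ are kept in Eqs. (13) and (19).

For $Q=1$, $g^{\rm hom}$ can be taken from the interpolation used in Ref. [4], or from form-factor data [15]. For $Q>1$, one can interpolate between Eqs. (13) and (14). The Fourier transform (1) then gives $f(p,t)$. At a generic momentum, stationary phase shows that the terms with undetermined phases only add fringes of relative size $\ell^{-\Delta_\eta-\Delta_{\eta'}}$.

The following consequences do not require solving for $\mathcal P_t$ numerically.

### A. Coherence length

Let $T\mathcal T\gg1$ and $r=x-y\sim1/T$. Near the diagonal,

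$$
G_0(s,s')=-\ln\frac{\sinh(\pi T|s-s'|)}{\pi T}+\text{a function varying on the scale }\mathcal T .
$$

For $\eta=\eta'$, the exponent in Eq. (19) is the regularized variance of the increments $\sum_aq_a[\hat\chi(s_a(y),0)-\hat\chi(s_a(x),0)]$, plus a correction. The correction comes from $\mathcal P_t$ and from the variation of $q_a$ between $x$ and $y$. It corresponds to a charge distribution of total weight $O(r/\ell)$. It changes the variance by $O(Tr^2/\ell)$, up to a logarithm, which vanishes as $T\mathcal T\to\infty$. We obtain

$$
g_1\simeq\sum_\eta(-1)^{J_\eta}B_\eta^2\,e^{-i\int_y^xP_\eta\,dz}\prod_a\left[\frac{\pi T|\partial_xs_a|}{\sinh(\pi T|r\,\partial_xs_a|)}\right]^{q_a^2}. \tag{31}
$$

Each term decays with the coherence length

$$
\frac1{\xi_\eta(x,t)}=\pi T\sum_aq_a^2\,|\partial_xs_a(x,t)| . \tag{32}
$$

Only the classical stretching of the contour is needed. In equilibrium, Eq. (32) gives $\xi=2Kv/\pi T=2n/T$.

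For a weakly interacting gas in a harmonic trap, breathing with scale factor $b(t)$, one has $|\partial_xs_a|\propto b^{-1}$ and $K\propto b^{-1/2}$ at fixed $x/b$. Hence $\xi\propto b^{1/2}$. This agrees with the known temperature scaling $T\,b^{-3/2}$ [11].

### B. Long times after a release

Take a single-well trap and $t\gg\ell$, so that $x(s,t)=\lambda(s)t+O(\ell)$. At $x=\lambda t$, the local sea shrinks to a point. Therefore $K\to1$, $q_a\to\frac12$, and $R\to\mathcal K$. The density is $n=\varrho(\lambda)/t$, where $\varrho$ is the rapidity distribution of the whole cloud.

The two Fermi points have labels $s_\pm(\lambda)$. They started at the positions $x_\pm$ where $\lambda_F(x_\pm)=|\lambda|$. On the initial contour $d\lambda/ds=-V_0'$, so that $|\partial_xs_\pm|=1/(t|V_0'(x_\pm)|)$. Equations (21) and (28) give

$$
t\,|g_1(\lambda t,\lambda't,t)|\to B_0(\infty)\,e^{-\frac12\langle[\hat\alpha(\lambda)-\hat\alpha(\lambda')]^2\rangle_{\rm reg}}\prod_{\mu=\lambda,\lambda'}\frac{\varrho(\mu)^{1/4}}{|V_0'(x_+(\mu))V_0'(x_-(\mu))|^{1/8}}, \tag{33}
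$$

where $B_0(\infty)$ is the hard-core amplitude and

$$
\hat\alpha(\lambda)=\frac{\hat\zeta(s_+)+\hat\zeta(s_-)}2+\int_{\lambda(s')<\lambda}\mathcal K\big(\lambda-\lambda(s')\big)\,\hat\zeta(s')\,d\lambda(s'). \tag{34}
$$

The right-hand side of Eq. (33) scales as $N^{1/2}$. The exponent has thus become the hard-core one for every $c>0$, while the shape still depends on the initial interactions.

In a symmetric trap, Eq. (32) becomes

$$
\xi(\lambda t,t)=\frac{2t\,|V_0'(x_\pm)|}{\pi T}. \tag{35}
$$

For a harmonic trap of frequency $\omega_0$ and initial cloud radius $R_0$, the central value is $\xi=2\omega_0^2R_0t/\pi T$. The coupling enters only through the measurable radius $R_0$, so this relation can be used as a thermometer.

### C. Peaks of the momentum distribution

Suppose that the fluid velocity has a minimum $u_*$ at a point $x_*$ where $Q=1$. Its curvature is $\kappa=\partial_x^2u\sim\ell^{-2}$. A maximum is treated by reflection.

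Let $X$ be the midpoint of $x$ and $y$, measured from $x_*$. The phase in Eq. (21) is

$$
\int_y^xu\,dz=u_*r+\kappa X^2r/2+\kappa r^3/24 .
$$

For $p-u_*\sim\ell^{-2/3}$, the integral (1) is dominated by $X,r\sim\ell^{2/3}$. These distances are much smaller than both $\ell$ and $1/T$, so $|g_1|\simeq B^2|r|^{-1/(2K)}$ with $B$ and $K$ taken at $x_*$. The Gaussian integral over $X$ gives

$$
f(u_*+k)\simeq2B^2\sqrt{\frac{2\pi}\kappa}\int_0^\infty dr\;r^{\beta-1}\cos\Big(kr-\frac{\kappa r^3}{24}-\frac\pi4\Big),\qquad \beta=\frac{K-1}{2K}. \tag{36}
$$

The integral converges at $r=0$ for every finite $c$, because then $K>1$. At $k=0$,

$$
f(u_*)\simeq\frac23B^2\sqrt{\frac{2\pi}\kappa}\Big(\frac{24}\kappa\Big)^{\beta/3}\Gamma\Big(\frac\beta3\Big)\cos\Big(\frac\pi4+\frac{\pi\beta}6\Big)\;\propto\;N^{\frac43-\frac1{3K}}. \tag{37}
$$

The background is of order $N$. At any finite interaction, the peak therefore exceeds it by a power of $N$ that measures the instantaneous Luttinger parameter. For $K\to\infty$, Eq. (36) is the squared Airy function of a coherent wave at a caustic. For $K\to1$, the pole of the gamma function signals that only a logarithmic enhancement remains.

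## VI. Conclusion

Equations (19), (25), and (27) extend the calculation of one-body correlations in trapped 1D Bose gases from equilibrium to arbitrary smooth driving. They apply at any repulsion strength and at low temperature. Equations (28) and (29) solve the trap release in closed form. The coherence lengths (32) and (35) and the line shape (36) are predictions that can be tested in experiments of the kind reported in Refs. [2,3].

The results rest on hypotheses (H1) and (H2). We checked them analytically against the equilibrium, hard-core, and weak-coupling limits, and a numerical benchmark at intermediate coupling remains to be done. The amplitudes $B_\eta$ must be extracted from form factors, as in equilibrium. The constant relative phases in regions with split seas, and the behavior in the thin layers around the folds, are not determined here.

## Appendix A: Variation of the Fermi points

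If $\Omega$ lies in an interval of length $\Lambda$, then

$$
\int_\Omega d\mu\,\mathcal K(\lambda-\mu)\le\frac2\pi\arctan\frac\Lambda{2c}<1 .
$$

The Neumann series for Eq. (3) therefore converges. The resolvent $R$ is symmetric and is bounded in terms of $c$ and $\Lambda$ alone.

Varying the endpoints in Eq. (3), at fixed $h$ and $\lambda$, gives

$$
dh^{\rm dr}(\lambda)=\sum_b\sigma_bR(\lambda,\lambda_b)\,h^{\rm dr}_b\,d\lambda_b . \tag{A1}
$$

Differentiating Eq. (3) in $\lambda$ and integrating by parts gives

$$
\partial_\lambda h^{\rm dr}=(h')^{\rm dr}-\sum_b\sigma_bR(\lambda,\lambda_b)\,h^{\rm dr}_b . \tag{A2}
$$

Allowing also for an explicit variation $\delta h$, the total variation at a Fermi point is

$$
dh^{\rm dr}_a=(h')^{\rm dr}_a\,d\lambda_a+(\delta h)^{\rm dr}_a+\sum_b\omega_{ab}h^{\rm dr}_b . \tag{A3}
$$

Take $h=\pi^{-1}\arctan[(\cdot-\lambda_b)/c]$. Then $h'=\mathcal K(\cdot-\lambda_b)$ and $\delta h=-h'\,d\lambda_b$. Equation (A3) gives $dF=-\omega\sigma+\omega F$. Hence $dM=-dF\,\sigma=\omega M$, which is Eq. (6).

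The matrix $\sigma\omega$ is antisymmetric, so $M^{\rm T}\sigma M$ is constant. The vectors $\sum_bM_{ab}$ and $1^{\rm dr}_a$ both satisfy $dZ=\omega Z$. When all Fermi points coincide, $M=1$ and $1^{\rm dr}=1$. This proves Eq. (8).

Finally, differentiate the definitions (5), using Eq. (A3) with $h={\rm id}$ and $h={\rm id}^2/2+V$. The terms containing $\omega$ cancel against $(dM)p$ and $(dM)\epsilon$, which leaves Eq. (7).

Equation (5) agrees with the usual definition

$$
p(\lambda)=\lambda+\frac1\pi\int_\Omega d\mu\,\arctan\Big(\frac{\lambda-\mu}c\Big)\,1^{\rm dr}(\mu).
$$

Indeed, $p'=1^{\rm dr}$, and integration by parts gives $p={\rm id}^{\rm dr}+\sum_bF(\cdot,\lambda_b)\sigma_bp_b$. The same argument applies to $\epsilon$.

## Appendix B: The propagator

We assume that the classical solution is regular on the time interval considered, in the following sense.

- The functions $x(s,t)$ and $\lambda(s,t)$ are continuously differentiable.
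- Each vertical line meets the contour at finitely many points.
- Two distinct contour points share a position at most $\nu$ times.
- For each $s$, these meetings are transversal for almost every $s'$.

Write Eq. (25) as $\chi=\chi_0+\mathcal L\chi$, and set $C=\nu\sup|R|\,\sup|\partial_s\lambda|$. By transversality and dominated convergence, $\mathcal L$ maps continuous functions of $(s,t)$ to continuous functions.

During a time $\delta$, the point $s$ can only meet points that are initially within a distance $2\delta\sup|v|$ of it. Let $m(\delta)$ be the supremum, over positions and starting times, of the measure of this set of labels. Then $m(\delta)\to0$ as $\delta\to0$. Otherwise, by compactness, some vertical line would meet the contour in a set of labels of positive measure.

On a time slab of length $\delta$, the supremum norm of $\mathcal L$ is at most $Cm(\delta)$. Choose $\delta$ so that this is at most $\frac12$. The Neumann series then converges on each successive slab, and $(1-\mathcal L)^{-1}$ is bounded on the whole interval.

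We now write the solution as

$$
\chi=\chi_0+(1-\mathcal L)^{-1}\mathcal L\chi_0 .
$$

Because $\chi_0$ does not depend on time, $\mathcal L\chi_0=\oint ds'\,k_t(s,s')\chi_0(s')$ with $|k_t|\le C$. Equation (26) follows, with

$$
|\mathcal P_t|\le C\,\|(1-\mathcal L)^{-1}\| .
$$

The function $s\mapsto\oint ds'\,\mathcal P_t(s,s')h(s')$ is continuous for continuous $h$. Since $\mathcal P_t$ is bounded, the same holds for every integrable $h$. The map $s'\mapsto G_0(\cdot,s')$ is continuous in $L^1$. The last three terms of Eq. (27) are therefore continuous, as used in Sec. IV.
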